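# Larkspur: A Probabilistic Iris for Reasoning about Independence and Conditioning in Adversarial Higher-Order Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic logics built on Iris handle higher-order store, general recursion and unknown code, but have no general assertions of independence or conditioning. Distributional separation logics have those assertions, but lack step-indexing, higher-order ghost state and impredicative invariants. We present Larkspur, a logic with both sets of features. Its invariants may hold arbitrary distributional assertions, and its frame rule has no side condition. We prove it sound for the standard semantics of an ML-like language, both sequentially and under oblivious schedulers. It is complete for the output distributions of closed sequential programs, and it supports a logical relation for well-typed adversaries. The model interprets assertions over finite sets of executions, reads distributions as upper bounds, and lets the step index count the edges of an execution forest. Three counterexamples explain the restrictions that remain.

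## 1 Introduction

Many security arguments say that a secret stays independent of everything an adversary has seen. If the adversary is unknown code in a higher-order language, this independence must be maintained as an invariant on the heap. Consider the following program.

```
coin  ≜ λ_. rand 2 = 0
fair  ≜ rec f _ = let a = coin () in let b = coin () in
                  if a = b then f () else a
vault ≜ λadv.
  let b = coin () in
  let g = ref fair in
  let share = λx. let z = !g () in λi. if i then z else z xor x in
  let c = ref (share b) in
  let peek = λi. let s = !c in c ← share (s true xor s false); s i in
  let stir = λ_. let f = !g in
                 g ← (λ_. if f () then f () else not !(ref (f ()))) in
  (adv peek stir, b)
```

The biased secret `b` is split into two shares, which are stored in a closure. With `peek`, the adversary reads one share of its choice, after which the sharing is refreshed. With `stir`, it has the generator in `g` replaced by a more elaborate one. It may do both as often as it likes. Its answer should nevertheless be independent of `b`.

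A modular proof faces three challenges.

1. The invariant states *independence*, and the proof of `peek` must transfer independence from one share to the other.
2. The generators branch, recurse and allocate according to values that must stay hidden. This calls for *conditioning*, combined with Löb induction.
3. The invariant must say that the function in `g` returns a fresh fair bit. It therefore contains a distributional specification, which makes it *impredicative*.

To our knowledge, no existing logic meets all three. Li et al. [14] observe that no distributional logic supports higher-order references and unknown code. Their logic Elton recovers some distributional reasoning inside Iris by delaying samplings. However, its urns are uniform, cannot be mixed, and must be resolved far enough to decide any branch that depends on them. Lohse et al. [16] name the union of the two kinds of logic, *Probabilistic Iris*, as a long-term goal. Their Amaryllis adds dynamic allocation and first-order ghost state to a distributional logic. It leaves out step-indexing, higher-order ghost state, invariants, concurrency, non-termination and infinite supports.

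We construct a distributional logic with all six of these features.

**Contributions.**

- A step-indexed separation logic with independence, conditioning, higher-order ghost state and impredicative invariants.
- An adequacy theorem for the ordinary operational semantics, sequential or concurrent, with no assumption of termination or finite support (Theorem 5.1).
- Completeness for the output distributions of closed sequential programs (Theorem 5.2).
- A logical relation for adversaries that use polymorphism, recursive types, general references and their own randomness (Lemma 5.3).
- Counterexamples showing that three natural strengthenings of the logic are unsound (Appendix A).

**Outline.** Section 2 gives the key ideas. Sections 3 and 4 fix preliminaries and the language. Section 5 presents the logic and Section 6 applies it. Section 7 builds the model and proves the two theorems. Sections 8 and 9 discuss related work and limitations.

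## 2 Key Ideas

### 2.1 Basics of Distributional Logics

In a distributional logic, X ∼ μ ∗ Y ∼ ν says that X and Y are independent with laws μ and ν [7]. The modality C[μ] x. P(x) says that P(x) holds conditionally on each value x of some variable with law μ [5, 13]. Two rules make proofs modular. The frame rule sets independent resources aside. The rule (c-lift) verifies a program separately in each branch of a conditioning and then recombines the postconditions [16].

### 2.2 Obstacles to Step-Indexing

*Divergence.* Löb induction proves the postcondition False for a divergent branch. If conditioning guarantees that every branch is inhabited, (c-lift) then proves False for a program that sometimes returns.

*Counting steps.* Different outcomes take different numbers of steps. Running them in lockstep conflicts with the bind rule, because some outcomes enter the continuation while others are still in the subexpression. Waiting for all of them lets one divergent outcome exhaust the step index.

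*Invariants.* An invariant can hold in every branch of a conditioning and fail for their mixture.

### 2.3 Solution with Larkspur

We interpret an assertion over a *finite, nonempty set of execution histories*. Assertions are preserved when histories are discarded or extended. The assertion X ∼ μ claims that the histories with X = x have probability *at most* μ(x), and separate claims multiply. For an almost surely terminating program, these bounds determine the exact distribution.

The weakest precondition quantifies over finite forests of complete executions and charges one step index per *edge*. A divergent outcome lies in no such forest. Edge counts add under sequential composition and do not grow when we pass to a branch. These two facts validate bind and (c-lift) together.

Invariants are then defined inside the logic. They hold conditionally on all values that the proof has *revealed* so far. A proof reveals the values that it gives to the adversary. To branch on a value that stays secret, it opens the invariants it needs and uses (c-lift).

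## 3 Preliminaries

A *distribution* on a countable set is a nonnegative function of total mass at most 1. We write δₐ for a point mass, μ ⊗ ν for a product and 𝔼[μ; F] for an expectation. For a family κ of distributions, (μ ⊗ κ)(x, y) = μ(x)κ(x)(y), and μ ≫= κ is its second marginal. Unif(N) is uniform on {0, …, N}, and Ber(p) gives probability p to true.

We use the algebraic notions of Iris [11]: complete ordered families of equivalences (COFEs) and unital cameras. A camera has step-indexed equality ≡ₙ, validity ✓ₙ, inclusion ≼ₙ and a core |a|. Its *extension axiom* says that if ✓ₙ a and a ≡ₙ b₁·b₂, then a = a₁·a₂ for some aᵢ ≡ₙ bᵢ.

A *frame-preserving update* from a to a set B requires, for each n and each frame f with ✓ₙ(a·f), some b ∈ B with ✓ₙ(b·f). We call it *uniform* if one b can be chosen for any finite nonempty set of such frames. Deterministic updates are uniform. So is the allocation of a fresh name from an infinite set, since each frame uses finitely many names.

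We use the America–Rutten theorem [3, 11]: a locally contractive mixed-variance functor on COFEs, whose value at the one-point COFE is inhabited, has a fixed point up to isomorphism.

## 4 The Language

### 4.1 Syntax

The language is a call-by-value λ-calculus with recursive functions, unit, integers, Booleans, pairs, sums, `fold` and `unfold`, general references and `rand`. Primitive operators, including equality, are total operations on integers or Booleans. Concurrent programs may also use `fork e` and atomic blocks ⟨e⟩.

The type system is the standard one with reference, recursive, universal and existential types [18]. Type abstraction is a thunk, and packing is erased. We have `rand : int → int`. Atomic blocks are not typable, so only verified code uses them. There are no delayed values or other verification-only constructs.

### 4.2 Semantics

**Sequential execution.** A configuration ξ = (e, h) is an expression and a heap. Allocation takes the least unused location. Steps carry *labels*. The expression `rand N` steps with label i to the integer i, for i drawn from Unif(N), where a negative N is read as 0. Every other step has label 0 and probability 1. We write ξ·i for the successor with label i. We write e ↝ e′ for a *pure* step, one that involves neither the heap nor sampling.

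A configuration with no step is *final*. It *returns* if its expression is a value and *fails* otherwise. Forks and blocks have no sequential step. For an evaluation context K and a non-value e, the steps of K[e] are exactly those of e, with the same labels.

**Concurrent execution.** An *atomic expression* is either a block ⟨e⟩, whose body is e, or a heap or sampling operation with evaluated arguments, which is its own body. An *oblivious schedule* is a sequence of thread indices fixed in advance.

In each round, the scheduled thread is skipped if it is absent or is a value. Otherwise it takes a pure step, or forks, or runs the body of its next atomic expression sequentially to a final configuration. The program fails if none of these applies or if that body fails. It returns as soon as thread 0 is a value.

## 5 Logic

Let Ω be the set of infinite sequences of natural numbers. A *random variable* is a function on Ω. Program variables are instantiated with random values, so specifications concern random expressions, as in [16]. We use capital letters for random variables, lift operations pointwise, and treat constants as random variables.

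Larkspur has the connectives of Iris. We write ⇛P for the basic update and ◇P for ▷False ∨ P. An assertion P is *timeless* if ▷P ⊢ ◇P. The other assertions are as follows.

| Assertion | Reading |
|---|---|
| ⌈𝐏⌉ | the random assertion 𝐏 holds in each outcome separately |
| C[μ] x. P(x) | conditioning on a variable with law μ |
| X ∼ μ | abbreviation for C[μ] x. ⌈X = x⌉ |
| L ↦ V | in each outcome, L is an owned location that holds V |
| inv 𝒩 P, ⇛[𝓔,𝓔′] P | invariants and mask-changing updates |
| ↯ε | error credits |
| wp, wp[𝓔], cwp | plain, masked and concurrent weakest preconditions |

A random variable could mention coins that have not yet been tossed. The persistent assertion ↓X ≜ ⌈∃x. ⌈X = x⌉⌉, read "X is determined", excludes this. **By convention, every rule assumes ↓X for each random variable it mentions, and quantifiers over random variables are restricted by ↓.** Constants are determined, and pointwise operations preserve determinedness. Rule (wand) below supplies it for the results of programs.

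**Theorem 5.1 (Soundness and Adequacy).** *For every choice of ghost state, given by a locally contractive camera functor, the rules of this section have a model with the following property. Let o map values to a countable set A, let 𝒦 be a set of distributions on A, and put*

> Φ(V) ≜ ⇛[⊤,∅] ∃μ ∈ 𝒦. o(V) ∼ μ.

*Let F : A → [0,1] and β ≥ 0 satisfy 𝔼[μ; F] ≤ β for all μ ∈ 𝒦. If ↯ε ⊢ wp[⊤] e Φ, then from every initial heap*

> Pr[e fails] + Σᵥ Pr[e returns v] · F(o(v)) ≤ ε + β.

*If ↯ε ⊢ cwp e Φ, the same bound holds under every oblivious schedule.*

With 𝒦 = {δ at true} and F the indicator of false, this is an error bound in the style of Eris [1]. With ε = 0 and 𝒦 = {μ}, it says that e never fails and that the law of o(result) is pointwise at most μ. The law then equals μ if e terminates almost surely. This case has a converse.

**Theorem 5.2 (Completeness).** *Let e be a closed sequential program without location constants, and let o be invariant under replacing locations by locations. Then wp e (V. o(V) ∼ μ) is derivable if and only if, from the empty heap, e never fails and the law of o(result) is pointwise at most μ.*

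Both theorems are proved in Section 7.

### 5.1 Basic Rules

Larkspur has all rules of the Iris base logic [11, §5] that do not mention ownership. These cover higher-order logic, ∗, −∗, □, ▷, ⇛, guarded recursion and Löb induction. Ownership and the modality ⌈·⌉ satisfy the following rules.

```
own(a·b) ⊣⊢ own a ∗ own b      ⊢ own(unit)      own a ⊢ ✓a ∧ □ own|a|
own a is timeless for discrete a

(upd-uniform) own a ⊢ ⇛ ∃b∈B. own b       for a uniform update
(upd-local)   own a ⊢ ⇛ ⌈∃b∈B. own b⌉     for any frame-preserving update

(sure-mono)   ⌈𝐏⌉ ⊢ ⌈𝐐⌉                   if 𝐏(ω) ⊢ 𝐐(ω) for all ω
(sure-comm)   ⌈·⌉ commutes with ∧, ∗, □, ▷ and ◇
(sure-upd)    ⌈⇛𝐏⌉ ⊢ ⇛⌈𝐏⌉
(sure-exists) ⌈∃y. 𝐏(y)⌉ ⊢ ∃Y. ⌈𝐏(Y)⌉
(sure-const)  ⌈P⌉ ⊣⊢ P                    for a constant P that is pure or own a
```

The next rules hold with wp° standing for any of wp, wp[𝓔] and cwp. Rule (wand) contains the frame rule.

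```
(val)    ⊢ wp° V (U. ⌈U = V⌉)
(ext)    ⌈E = E′⌉ ∧ wp° E Φ ⊢ wp° E′ Φ
(wand)   wp° E Φ ∗ (∀V. Φ V −∗ Ψ V) ⊢ wp° E Ψ
(upd)    ⇛◇ wp° E (V. ⇛◇ Φ V) ⊢ wp° E Φ
(bind)   wp° E (V. wp° K[V] Φ) ⊢ wp° K[E] Φ
(pure)   ⌈E ↝ E′⌉ ∧ ▷ wp° E′ Φ ⊢ wp° E Φ
(alloc)  ▷(∀L. L ↦ V −∗ Φ L) ⊢ wp° (ref V) Φ
(load)   L ↦ V ∗ ▷(∀U. ⌈U = V⌉ ∗ L ↦ V −∗ Φ U) ⊢ wp° (!L) Φ
(store)  L ↦ V ∗ ▷(∀U. ⌈U = ()⌉ ∗ L ↦ V′ −∗ Φ U) ⊢ wp° (L ← V′) Φ
(rand)   ▷(∀U. U ∼ Unif(N) −∗ Φ U) ⊢ wp° (rand N) Φ     for a constant N
```

### 5.2 Independence and Conditioning Rules

```
(c-mono)   C[μ] x. P ⊢ C[μ] x. Q           if P ⊢ Q for all x ∈ supp μ
(c-frame)  R ∗ C[μ] x. P ⊢ C[μ] x. (R ∗ P)
(c-sure)   C[μ] x. (⌈𝐑⌉ ∗ P) ⊢ ⌈𝐑⌉ ∗ C[μ] x. P
(c-unit)   P(a) ⊣⊢ C[δₐ] x. P(x)
(c-fuse)   C[μ] x. C[κ(x)] y. P ⊣⊢ C[μ⊗κ] (x,y). P
(c-weaken) C[μ] x. (x ∈ dom f ∧ P(f x)) ⊢ C[ν] y. P(y)
              for a partial injection f with μ(x) ≤ ν(f x) on dom f
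(c-exists) C[μ] x. ∃y∈Aₓ. P(x,y) ⊢ ∃g∈ΠₓAₓ. C[μ] x. P(x, g x)
              for nonempty sets Aₓ
(c-upd)    C[μ] x. ⇛P ⊢ ⇛ C[μ] x. P
(c-later)  C[μ] x. ▷P ⊢ ▷ C[μ] x. P ⊢ ◇ C[μ] x. ▷P

(indep)    X ∼ μ ∗ Y ∼ ν ⊣⊢ (X,Y) ∼ μ⊗ν
(mix)      C[μ] x. (Y ∼ κ(x)) ⊢ Y ∼ (μ ≫= κ)
(timeless) X ∼ μ is timeless

(c-lift)   C[μ] x. wp E Φₓ ⊢ wp E (V. C[μ] x. Φₓ V)
```

Here R, 𝐑 and E do not depend on x. By (c-unit) and (mix), X ∼ μ entails that f(X) has the image law of μ under f.

### 5.3 Invariant Rules

Mask-changing updates satisfy the rules of Iris [11, §7], and credits add: ↯(ε + δ) ⊣⊢ ↯ε ∗ ↯δ, with ⊢ ↯0. In the following rules, P is an *arbitrary* assertion.

```
(inv-alloc) ▷P ⊢ ⇛[𝓔,𝓔] inv 𝒩 P
(inv-open)  inv 𝒩 P ⊢ ⇛[𝓔,𝓔∖𝒩] (▷P ∗ (▷P −∗ ⇛[𝓔∖𝒩,𝓔] True))    if 𝒩 ⊆ 𝓔
(fupd)      ⇛[𝓔,𝓔′] wp[𝓔′] E (V. ⇛[𝓔′,𝓔] Φ V) ⊢ wp[𝓔] E Φ
(plain)     wp E Φ ⊢ wp[𝓔] E Φ
(err)       ↯1 ⊢ wp[𝓔] E Φ
(reveal)    (C[μ] x. P(x)) ∗ ↯𝔼[μ;F] ∗ (∀x∈supp μ. P(x) ∗ ↯F(x) −∗ wp[𝓔] E Φ)
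               ⊢ wp[𝓔] E Φ             for F ≥ 0 with finite expectation

(atomic)    wp[⊤] body(E) Φ ⊢ cwp E Φ   for an atomic expression E
(fork)      ▷(Φ () ∗ cwp E True) ⊢ cwp (fork E) Φ
(c-fupd)    ⇛[⊤,⊤] cwp E (V. ⇛[⊤,⊤] Φ V) ⊢ cwp E Φ
```

Invariants are persistent. As in Elton, (fupd) opens them around expressions of any length. After opening them, (plain) and (c-lift) allow conditioning on their contents. An unrestricted (c-lift) for wp[⊤] would be unsound (Appendix A).

### 5.4 Logical Relations

A *semantic type* is a persistent predicate R on random values such that ⌈U = V⌉ ∧ R(U) ⊢ R(V). Semantic types form a COFE. Leaving the assignment of semantic types to type variables implicit, define:

```
⟦int⟧ V    ≜ ∃z∈ℤ. ⌈V = z⌉                 (likewise bool and unit)
⟦τ×σ⟧ V    ≜ ∃U,U′. ⌈V = (U,U′)⌉ ∧ ⟦τ⟧U ∧ ⟦σ⟧U′
⟦τ+σ⟧ V    ≜ ∃U. (⌈V = inl U⌉ ∧ ⟦τ⟧U) ∨ (⌈V = inr U⌉ ∧ ⟦σ⟧U)
⟦τ→σ⟧ V    ≜ □ ∀U. ⟦τ⟧U −∗ wp[⊤] (V U) ⟦σ⟧
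⟦ref τ⟧ V  ≜ ∃L. ⌈V = L⌉ ∧ inv 𝒩 (∃U. L ↦ U ∗ ⟦τ⟧U)
⟦μα.τ⟧ V   ≜ ∃U. ⌈V = fold U⌉ ∧ ▷ ⟦τ⟧[α ↦ ⟦μα.τ⟧] U
⟦∀α.τ⟧ V   ≜ □ ∀R. wp[⊤] (V ()) ⟦τ⟧[α ↦ R]
⟦∃α.τ⟧ V   ≜ ∃R. ⟦τ⟧[α ↦ R] V
```

An integer held by the adversary is thus the same in all outcomes. Its closures, locations and values of abstract type may depend on secrets.

**Lemma 5.3 (Fundamental Lemma).** *Let Γ ⊢ e : τ with e sequential, and let γ be a random substitution. The assertions ⟦σ⟧(γ x), for x : σ in Γ, together entail wp[⊤] (eγ) ⟦τ⟧. The same holds for concurrent e, with cwp in place of wp[⊤] throughout.*

*Proof.* We use induction on the typing derivation, evaluating subterms by (bind).

For an operator, conditional or case analysis, the interpretation supplies constant operands or a fixed tag. All outcomes therefore take the same kind of step, and (pure) applies. Projections and `unfold` also use (pure), which in the latter case removes the ▷. Constructors, application and the quantifier rules follow from the definitions, since interpretation commutes with type substitution. Recursive functions use Löb induction.

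Allocation uses (alloc) and (inv-alloc). For a load or store, open the invariant around the operation. The points-to assertion is timeless, and the step removes the ▷ from the persistent assertion ⟦τ⟧U. Close the invariant with the old or new contents, respectively.

For `rand`, the argument is a constant N, and (rand) gives U ∼ Unif(N). Using (bind) with the empty context, apply (reveal) with F = 0. This yields a constant z with ⌈U = z⌉.

In the concurrent case, the heap and sampling arguments take place under (atomic), and `fork` uses (fork). ∎

## 6 Case Studies

### 6.1 Revisiting the Vault

Let `adv` be closed, of type (bool → bool) → (unit → unit) → int. Let q(n, b) be the probability that `vault adv` returns (n, b), and put μ = Ber(1/3).

**Proposition 6.1.** *There is a distribution ν with q ≤ ν ⊗ μ. If the program terminates almost surely, its two outputs are independent.*

*Proof.* Define Fair(U) ≜ □ wp (U ()) (V. V ∼ Ber(1/2)).

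*The generators.* We prove Fair(`fair`) by Löb induction. By (indep), the two coins have law μ ⊗ μ. Apply (c-lift). The branches with equal coins have total weight 5/9, and there the induction hypothesis gives a fair result. The other two branches have weight 2/9 each and return true and false. Now (mix) gives Ber(1/2).

If Fair(U), then the closure that `stir` builds from U is also fair. Condition on its first call. Both branches return a fair bit, so (mix) applies again. It does not matter that only one branch allocates.

*The invariant.* Let B be the secret, and let G and L be the two locations. After the initialization, allocate

```
∃U,Z. G ↦ U ∗ Fair(U) ∗ L ↦ (λi. if i then Z else Z xor B)
      ∗ Z ∼ Ber(1/2) ∗ B ∼ μ.
```

By the previous paragraph, `stir` preserves this invariant and so inhabits ⟦unit → unit⟧.

For `peek`, the argument is a constant i. Open the invariant around the call. By Fair(U) and framing, the new sharing uses some Z′ ∼ Ber(1/2), and we still own Z ∼ Ber(1/2) ∗ B ∼ μ. The result Y is Z or Z xor B, according to i. The map (z, b) ↦ (z xor b, b) preserves Ber(1/2) ⊗ μ. In either case, (indep) therefore gives Y ∼ Ber(1/2) ∗ B ∼ μ. Reveal Y, and close the invariant with Z′ and B. Hence `peek` inhabits ⟦bool → bool⟧.

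*The result.* By Lemma 5.3, the adversary returns a constant n. Opening the invariant gives (n, B) ∼ δₙ ⊗ μ. So Theorem 5.1 applies with ε = 0 and 𝒦 = {δₙ ⊗ μ : n ∈ ℤ}.

Let ν(n) be the maximum over b of q(n, b)/μ(b), attained at bₙ. Take F(n, b) = 1/(3μ(b)) if b = bₙ, and 0 otherwise. We may take β = 1/3, and the theorem gives Σₙ ν(n) ≤ 1. By construction q ≤ ν ⊗ μ, and equality follows if q has mass 1. ∎

If the bodies of `peek` and `stir` are made atomic blocks, the same proof covers multithreaded adversaries under every oblivious schedule.

### 6.2 Interactive Guessing

Elton's partial resolution of urns is a combination of (c-fuse) and (reveal). To illustrate, let an adversary make j adaptive guesses at an integer X, and suppose ν(x) ≤ θ for all x. We show by induction on j, for all ν and θ, that X ∼ ν ∗ ↯(jθ) suffices to prove every guess wrong.

The case j = 0 is trivial. By (err), we may assume jθ < 1. The next guess is a constant z. Put a = ν(z), and let ν′ be ν with z removed, divided by 1 − a. Rules (c-weaken) and (c-fuse) give

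> C[Ber(a)] t. (if t then True else X ∼ ν′).

Reveal t with F(true) = 1 and F(false) = (j − 1)θ/(1 − a). This costs a + (j − 1)θ ≤ jθ. The first branch ends by (err). In the second, X is surely different from z, and the induction hypothesis applies to ν′ and θ/(1 − a).

## 7 Model

We define probabilistic resources (§7.1), assertions (§7.2) and one modality for execution (§7.3). The weakest preconditions are then defined inside the logic (§7.4).

### 7.1 Stages and Claims

A *history* s is a finite sequence of natural numbers, and [s] ⊆ Ω is the set of its infinite extensions. A *stage* is a finite nonempty set of histories, none a proper prefix of another.

Write S ≤ T if every t ∈ T has a prefix in S. That prefix is unique, and we call it πt. In particular, S ≤ T whenever T is a nonempty subset of S. For a function f on S, put f↾T = f ∘ π. A random variable X is *determined at S* if it is constant on each [s] with s ∈ S. We then write X(s) for its value there. Every function on S arises in this way.

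A *claim* c on S is a partition of S into blocks B, with weights c(B) > 0 of total at most 1. It *bounds* m : S → [0,∞) if m(B) ≤ c(B) for every block, where m(B) is the sum of m over B. We use the following operations.

- **1** has the single block S, with weight 1.
- c·d has as blocks the nonempty sets B ∩ D, with weights c(B)d(D).
- c ⊑ d means that d refines the partition of c, and that the blocks of d inside each block B of c have total weight at most c(B).
- c↾T has as blocks the nonempty sets π⁻¹B, with weights c(B).
- Given a map S → supp μ and a claim cₓ on each nonempty fibre Sₓ, the claim ⊕ₓ μ(x)cₓ has the blocks B of all the cₓ, with weights μ(x)cₓ(B).

**Lemma 7.1.**

(a) *Claims on S form a commutative monoid. The relation ⊑ is a partial order with least element* **1**. *Products and sums are monotone. Restriction is functorial and preserves unit, products, sums and order.*

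(b) (⊕ₓ μ(x)cₓ)·d = ⊕ₓ μ(x)(cₓ · d↾Sₓ).

(c) *If c ⊑ d and d bounds m, then c bounds m.*

(d) *⊕ₓ μ(x)cₓ bounds m if and only if each cₓ bounds (m↾Sₓ)/μ(x).*

*Proof.* In each equation, both sides have the same blocks and weights. For monotonicity of the product, let c ⊑ c′. The blocks of c′·d inside B ∩ D have total weight at most Σ c′(B′)d(D) ≤ c(B)d(D), where B′ ranges over the blocks of c′ inside B. Sums only rescale the inequalities that define ⊑, and restriction only removes terms from them. Part (c) follows by summing over blocks, and (d) by dividing by μ(x). ∎

Let S ≤ T and p : T → [0,1]. For m on S, define (mp)(t) = m(πt)p(t). Write **c ⇝ₚ d** if d bounds mp whenever c bounds m. This is how execution transforms claims. The next lemma says that it commutes with both framing and conditioning.

**Lemma 7.2 (Transport).**

(a) *If c ⇝ₚ d and c ⊑ c′, then c′ ⇝ₚ d. Transports compose along S ≤ T ≤ T′, with the weights multiplied.*

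(b) *If c ⇝ₚ d, then c·c′ ⇝ₚ d·(c′↾T).*

(c) *Let Tₓ = π⁻¹Sₓ. If cₓ ⇝ₚ dₓ whenever Tₓ is nonempty, then ⊕ₓ μ(x)cₓ ⇝ₚ ⊕ₓ μ(x)dₓ.*

*Proof.* Part (a) follows from the definition and Lemma 7.1(c). Part (c) follows from Lemma 7.1(d).

For (b), suppose c·c′ bounds m, and fix a block B′ of c′. Let m′ be m/c′(B′) on B′ and 0 elsewhere. Then c bounds m′, so d bounds m′p. This says that (mp)(D ∩ π⁻¹B′) ≤ d(D)c′(B′) for every block D of d. ∎

### 7.2 Assertions

Fix a unital camera M. A *world* (n, S, c, r) consists of a step index, a stage, a claim on S, and a map r : S → M with ✓ₙ r. Camera operations on maps are pointwise. A world (n′, T, d, r′) lies above (n, S, c, r) if

> n′ ≤ n, S ≤ T, c↾T ⊑ d, and r↾T is included in r′ at index n′.

Let Pred(M) be the set of upward-closed sets of worlds. Declare P ≡ₙ Q if they agree on worlds of index at most n. This is a COFE: a world of index n belongs to the limit of a chain when it belongs to the n-th member.

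A camera homomorphism acts on worlds by composition with r, and hence contravariantly on Pred by inverse image. This action is locally non-expansive, because assertions respect ≡ₙ at index n. For a locally contractive camera functor Σ, the composite Pred ∘ Σ is therefore locally contractive. The America–Rutten theorem gives

> Prop ≅ Pred(Σ(Prop, Prop)).

We take M = Σ(Prop, Prop), where Σ is the product of the user's ghost state with the cameras of §7.4. Ghost state may thus contain arbitrary assertions.

Pure assertions, ∧, ∨, ∀ and ∃ are interpreted pointwise. Equality and validity are interpreted at the current index, and implication quantifies over all worlds above the current one. The other connectives hold at (n, S, c, r) under these conditions.

```
P ∗ Q     there are c₁·c₂ ⊑ c and r₁·r₂ ≡ₙ r with
          (n,S,c₁,r₁) ⊨ P and (n,S,c₂,r₂) ⊨ Q
P −∗ Q    if n′ ≤ n, S ≤ T, (n′,T,d,r′) ⊨ P and r↾T·r′ is valid at n′,
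          then (n′, T, c↾T·d, r↾T·r′) ⊨ Q
□P        (n, S, 1, |r|) ⊨ P
▷P        n = 0 or (n−1, S, c, r) ⊨ P
own a     a ≼ₙ r(s) for all s ∈ S
⇛P        if n′ ≤ n, S ≤ T, f : T → M and r↾T·f is valid at n′, then
          some r′ has r′·f valid at n′ and (n′, T, c↾T, r′) ⊨ P
⌈𝐏⌉       (n, {s}, 1, r↾{s}) ⊨ 𝐏(ω) for all s ∈ S and ω ∈ [s]
C[μ]x.P   there are a map S → supp μ and claims cₓ on its nonempty fibres Sₓ
          with ⊕ₓ μ(x)cₓ ⊑ c and (n, Sₓ, cₓ, r↾Sₓ) ⊨ P(x) for each of them
```

By Lemma 7.1(a), each clause is upward closed. Each refers only to indices at most n, so the connectives are non-expansive, and ▷ is contractive. The assertion ↓X holds exactly when X is determined at S. **Conditioning imposes no obligation on an empty fibre.**

**Proposition 7.3.** *All rules of §5.1 and §5.2 that do not mention a weakest precondition are valid.*

*Proof.* *Iris rules.* Upward-closed sets model intuitionistic logic. Lemma 7.1(a) makes ∗ associative, commutative and affine, and the clause for −∗ defines its right adjoint. The map (c, r) ↦ (**1**, |r|) is monotone, idempotent and commutes with restriction. Its value is a unit for (c, r). These facts give the rules for □.

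The modality ▷ changes only the index. Löb induction is induction on n, and ▷ commutes with ∗ by the extension axiom, applied at each s ∈ S. Introduction, monotonicity and transitivity of ⇛ are immediate. To frame an assertion through ⇛, add its resource to f.

*Ownership.* The rules other than the updates hold at each s separately. An update at a stage T faces the finitely many frames f(t). Uniformity gives one b that suits them all. Without uniformity, choose one b for each t, which proves (upd-local).

*Sure assertions.* For determined 𝐏, the assertion ⌈𝐏⌉ is a finite conjunction with one condition on each r(s). Splittings of resources and existential witnesses can be chosen for each s and combined into functions on S. Claims play no role, since c₁·c₂ ⊑ **1** forces c₁ = c₂ = **1**. For (sure-upd), given T and f, apply the update held at {πt} to the stage {t} and the frame f(t), and combine the results. The remaining cases unfold directly.

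*Conditioning.* Rules (c-mono), (c-unit) and (c-later) unfold directly. For the others:

- (c-frame). The assertion R persists from S to each Sₓ. Apply Lemma 7.1(b).
- (c-sure). Combine the splittings of the resources r↾Sₓ into a splitting of r, and give all the claims to P.
- (c-fuse). We have ⊕ₓ μ(x)(⊕ᵧ κ(x)(y)cₓᵧ) = ⊕ₓᵧ μ(x)κ(x)(y)cₓᵧ. Each inner sum is a claim because κ(x) has mass at most 1.
- (c-weaken). Every nonempty fibre has x ∈ dom f. Rename it to f x, and use ⊕ₓ ν(f x)cₓ ⊑ ⊕ₓ μ(x)cₓ.
- (c-exists). Use the given witnesses on nonempty fibres and arbitrary ones elsewhere.
- (c-upd). Given T and f, apply the update of branch x to π⁻¹Sₓ, if that set is nonempty. These sets partition T, so the resulting resources combine.

Finally, X ∼ μ holds exactly when X is determined at S, takes values in supp μ there, and ⟨X, μ⟩ ⊑ c. Here ⟨X, μ⟩ is the claim whose blocks are the fibres of X, with weights μ(x). This condition does not mention n, so it is timeless. Rule (indep) follows from ⟨X, μ⟩·⟨Y, ν⟩ = ⟨(X,Y), μ ⊗ ν⟩. Rule (mix) follows from ⟨Y, μ ≫= κ⟩ ⊑ ⊕ₓ μ(x)⟨Y, κ(x)⟩. ∎

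### 7.3 The Execution Modality

Let Ξ be a random configuration determined at S. A *run of Ξ from S* is a stage T ≥ S whose elements have the form t = s·u, where u lists the labels of an execution from Ξ(s) to a final configuration. Write end(t) for that configuration and p(t) for the probability of that execution. A run need not contain all executions, and it need not extend every s.

The *size* of the run is the number of histories that properly extend an element of S and are prefixes of elements of T. This is the number of edges in the forest between S and T.

Define (n, S, c, r) ⊨ **run** Ξ Φ to mean the following. Take any

- n′ ≤ n, and S′ ≥ S at which Ξ is determined;
- f : S′ → M such that r↾S′ · f is valid at n′;
- run T of Ξ from S′, of size k < n′;
- random configuration Ξ′ equal to end(t) on [t] for each t ∈ T.

Then there are d and r′ such that

> c↾S′ ⇝ₚ d, r′ · f↾T is valid at n′ − k, and (n′ − k, T, d, r′) ⊨ Φ(Ξ′).

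This assertion is upward closed, by Lemma 7.2(a) and by absorbing extra resources into f. It is non-expansive in Φ and respects sure equality in Ξ.

**Lemma 7.4.** *The following laws are valid.*

```
(R1) run Ξ Φ ∗ (∀Ξ′. Φ Ξ′ −∗ Ψ Ξ′) ⊢ run Ξ Ψ
(R2) ⇛◇ run Ξ (Ξ′. ⇛◇ Φ Ξ′) ⊢ run Ξ Φ
(R3) ⊢ run Ξ True      and      ⌈Ξ is final⌉ ⊢ run Ξ (Ξ′. ⌈Ξ′ = Ξ⌉)
(R4) C[μ] x. run Ξ Φₓ ⊢ run Ξ (Ξ′. C[μ] x. Φₓ Ξ′)
(R5) run Ξ (Ξ′. run K[Ξ′] Φ) ⊢ run K[Ξ] Φ
(R6) ⌈Ξ is not final and its next label has law μ⌉
        ∧ ▷(∀I. I ∼ μ −∗ run (Ξ·I) Φ) ⊢ run Ξ Φ
```

*Proof.* The premises are upward closed, so we may take n′ = n and S′ = S. Fix f, a run T of size k < n, and Ξ′.

(R1) Suppose the wand holds with resources (c₂, r₂). Apply the first conjunct with frame r₂·f, obtaining d and r′. By Lemma 7.2(b), we may return d·(c₂↾T) and r′·(r₂↾T). The wand applies because Ξ′ is determined at T.

(R2) Both n and n − k are positive, so both occurrences of ◇ can be removed. Perform the first update with frame f and the second with frame f↾T. Neither changes the claim.

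(R3) Return **1** and r↾T. Distinct complete executions from one configuration have total probability at most 1, so c ⇝ₚ **1**. If Ξ is final, then T ⊆ S and end(t) = Ξ(t).

(R4) Each nonempty Tₓ = π⁻¹Sₓ is a run from Sₓ, of size kₓ ≤ k. Branch x, applied to this run and the same Ξ′, gives dₓ and r′ₓ at index n − kₓ. Lower each index to n − k and combine the r′ₓ. By Lemma 7.2(c), we may return ⊕ₓ μ(x)dₓ.

(R5) A complete execution of K[ξ] splits uniquely into a complete execution of ξ, ending in some ξ₁, and a complete execution of K[ξ₁]. The second part is empty if ξ₁ fails. Cut every t ∈ T at this point. No complete execution of ξ is a proper prefix of another, so the cuts form a stage T₁. It is a run of Ξ, of some size k₁.

Choose Ξ₁ describing the final configurations of T₁. Then T is a run of K[Ξ₁] from T₁. Its size is exactly k − k₁, because each edge of the forest lies on one side of the cut. Apply the outer modality to T₁, and then the inner one to T at index n − k₁. The probabilities multiply, so Lemma 7.2(a) composes the two transports.

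(R6) Cut every t ∈ T after its first step, obtaining a stage T₁ with k₁ ≥ 1 elements. Choose I with I(s·i) = i on T₁, and let p₁(s·i) = μ(i). If m has mass at most 1, then mp₁ gives mass at most μ(i) to the set where I = i. Thus p₁ transports **1** to ⟨I, μ⟩. By Lemma 7.2(b), it transports c to ⟨I, μ⟩·(c↾T₁).

The assertion under ▷ holds at index n − k₁ ≤ n − 1. Apply it at T₁ with the claim ⟨I, μ⟩ and the unit resource. Now T is a run of Ξ·I from T₁, of size k − k₁, and we conclude as for (R5). ∎

### 7.4 Weakest Preconditions

**Plain weakest precondition.** Let heap(h) be ownership of the authoritative element in the usual heap camera [11]. Let L ↦ V be the corresponding points-to assertion placed under ⌈·⌉. For a random configuration Ξ′, let H′ be its heap and V its expression, with () substituted wherever that expression is not a value. Define

```
Post Φ Ξ′ ≜ ⌈Ξ′ = (V,H′)⌉ ∗ ⌈heap H′⌉ ∗ Φ V
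wp E Φ    ≜ ∀H. ⌈heap H⌉ −∗ run (E,H) (Post Φ).
```

Rule (ext) holds because run respects sure equality. Rules (wand), (upd), (val) and (bind) follow from (R1), (R2), (R3) and (R5), and (pure) is (R6) with μ = δ₀.

For the heap rules, the agreement, allocation and update laws of the heap camera hold pointwise. The updates are deterministic, since the allocated location is a function of the heap. The rules for ⌈·⌉ lift these laws to random heaps. Apply (R6) with δ₀, update the heap by (R2), and finish by (R3). Rule (rand) is proved in the same way with μ = Unif(N).

For (c-lift), move ⌈heap H⌉ into every branch by (c-frame) and apply (R4). Then extract the two sure conjuncts of Post by (c-sure).

**Revealed values.** With μ ranging over distributions on ℕ and F over nonnegative functions, define

```
𝓜[ε] δ. Ψ(δ) ≜ ∃μ,F. 𝔼[μ;F] ≤ ε ∧ C[μ] x. (F(x) ≥ 1 ∨ Ψ(F(x))).
```

By (c-weaken), any countable set can replace ℕ. This modality satisfies four laws.

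```
(M1) Ψ(ε) ⊢ 𝓜[ε] Ψ,    and    ⊢ 𝓜[ε] Ψ if ε ≥ 1
(M2) 𝓜[ε] Ψ ∗ (∀δ. Ψ δ −∗ Ψ′ δ) ⊢ 𝓜[ε] Ψ′
(M3) C[μ] x. 𝓜[F(x)] Ψ ⊢ 𝓜[ε] Ψ        if 𝔼[μ;F] ≤ ε
(M4) 𝓜[ε] δ. run Ξ (Φ δ) ⊢ run Ξ (Ξ′. 𝓜[ε] δ. Φ δ Ξ′)
```

Law (M1) follows from (c-unit), and (M2) from (c-frame). For (M3), apply (c-exists), taking Aₓ to be the nonempty set of pairs (κ, F′) with 𝔼[κ; F′] ≤ F(x). Then apply (c-fuse); the combined expectation is at most 𝔼[μ; F]. For (M4), use (R3) in the branches with F(x) ≥ 1, and then (R4). Laws (M1) and (M3) together give 𝓜[ε] δ. 𝓜[δ] Ψ ⊢ 𝓜[ε] Ψ.

**Invariants and credits.** We use the construction of Iris [11, §7]. The assertion W owns an authoritative finite map from names ι to assertions P, stored under the type-level later. For each entry, W holds either ▷P with a "disabled" token for ι, or an "enabled" token for ι. The assertion inv 𝒩 P owns a persistent fragment recording P at some ι ∈ 𝒩. Writing en(𝓔) for the enabled tokens in 𝓔, put

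> ⇛[𝓔,𝓔′] P ≜ W ∗ en(𝓔) −∗ ⇛◇(W ∗ en(𝓔′) ∗ P).

The derivation of the invariant and mask rules in [11] takes place inside the base logic. From ghost state it needs splitting, persistence of fragments, agreement, exclusivity of tokens and two updates. One update allocates a fresh disabled token, and the other extends the map deterministically. Both are uniform. By Proposition 7.3, the derivation therefore applies here.

As in Eris [1], supply(ε) and ↯δ are the authority and fragment over ([0,∞), +). Together they imply δ ≤ ε. They can be updated deterministically to supply(ε − δ + δ′) ∗ ↯δ′.

**Masked weakest precondition.** Define

```
G(𝓔,ε)    ≜ supply(ε) ∗ W ∗ en(𝓔)
wp[𝓔] E Φ ≜ ∀H,ε. ⌈heap H⌉ ∗ G(𝓔,ε) −∗
               run (E,H) (Ξ′. 𝓜[ε] δ. ⇛◇(G(𝓔,δ) ∗ Post Φ Ξ′)).
```

Rule (plain) follows by framing G and applying (M1). It gives the rules for values, the heap and sampling. Rules (ext), (pure), (wand) and (upd) follow as before, using (M2). For (fupd), give W and the tokens to the first update before the run, and to the second under 𝓜. For (err), the credit implies ε ≥ 1, so (R3) and (M1) apply.

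For (bind), apply the continuation under 𝓜 to the returned heap and to G(𝓔, δ), and absorb ⇛◇ by (R2). Writing Ψ for the desired assertion under 𝓜, we obtain

> run (E,H) (Ξ′. 𝓜[ε] δ. run K[Ξ′] (𝓜[δ] Ψ)).

Apply (M4), merge the two occurrences of 𝓜, and conclude by (R5).

For (reveal), let η = 𝔼[μ; F]. The supply ε satisfies η ≤ ε. Move all resources into the branches by (c-frame). In branch x, exchange ↯η for ↯F(x), so that the supply becomes F′(x) = ε − η + F(x), and use the premise. Law (R4) now gives a run with postcondition C[μ] x. 𝓜[F′(x)] Ψ. Since 𝔼[μ; F′] ≤ ε, law (M3) finishes the proof.

**Concurrent weakest precondition.** Define, by guarded recursion,

```
cwp E Φ ≜ ⇛[⊤,⊤] (
    (∃V.    ⌈E = V⌉ ∗ Φ V)
  ∨ (∃E′.   ⌈E ↝ E′⌉ ∗ ▷ cwp E′ Φ)
  ∨ (∃K,E′. ⌈E = K[fork E′]⌉ ∗ ▷(cwp K[()] Φ ∗ cwp E′ True))
  ∨ (∃K,E′. ⌈E = K[E′], E′ atomic⌉ ∗ wp[⊤] body(E′) (V. ▷ cwp K[V] Φ)) ).
```

Rules (val), (ext), (pure), (fork) and (atomic) follow by unfolding. Rule (atomic) gives the heap and sampling rules.

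Rules (wand), (c-fupd) and (bind) follow by Löb induction, and (upd) follows from (c-fupd). In the first disjunct, apply the wand, the update or (ext), respectively. In the other disjuncts, use the induction hypothesis under ▷, carrying it through wp[⊤] by (wand). For (bind), these three disjuncts are preserved by enclosing E in a further evaluation context.

All rules of Section 5 are now validated.

### 7.5 Soundness

**Lemma 7.5 (Averaging).** *Let n ≥ 1 and (n, S, c, r) ⊨ 𝓜[ε] δ. ⇛◇Ψ(δ). Let g : S → [0,1] and β ≥ 0. Suppose that Σ m′g ≤ δ + β whenever S′ ⊆ S, (n, S′, c′, r′) ⊨ Ψ(δ), and c′ bounds m′. Then Σ mg ≤ ε + β for every m bounded by c.*

*Proof.* Unfold 𝓜 to obtain ν, F′, fibres Sₓ and claims cₓ. By Lemma 7.1, cₓ bounds mₓ = (m↾Sₓ)/ν(x). If F′(x) ≥ 1, then Σ mₓg ≤ 1 ≤ F′(x). Otherwise, perform the update with the unit frame and remove ◇. The hypothesis then gives Σ mₓg ≤ F′(x) + β. Multiply by ν(x) and sum over x. ∎

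*Proof of Theorem 5.1.* We first record a consequence of the postcondition.

> (†) If n ≥ 1, (n, S, c, r) ⊨ G(⊤, δ) ∗ Φ(V), and c bounds m, then Σₛ m(s)F(o(V(s))) ≤ β.

Indeed, performing the update in Φ changes neither the stage nor the claim. It shows ⟨o(V), μ⟩ ⊑ c for some μ ∈ 𝒦, so the sum is at most 𝔼[μ; F].

Define the *loss* of a complete execution to be 1 if it fails, and F(o(v)) if it returns v. The quantity to be bounded is the supremum of Σₜ p(t)·loss(t) over finite nonempty sets T of complete executions. Fix such a T.

Start from the stage containing only the empty history, with claim **1** and m = 1. Choose the initial resource to contain the heap authority, supply(ε), ↯ε, the empty invariant map and all enabled tokens. It is valid at every index.

*Sequential case.* The set T is a run, of some size k. Apply the weakest precondition at index k + 1 with the unit frame. We obtain a world (1, T, d, r′) that satisfies its postcondition, and d bounds p. Apply Lemma 7.5 with g = loss. Its hypothesis holds by (†), because Post says that all executions in the branch return. Hence Σₜ p(t)·loss(t) ≤ ε + β.

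*Concurrent case.* Identify an execution with the concatenated labels of its atomic bodies. The schedule is fixed, so these labels determine the execution, and the label sequences of complete executions are prefix-free. Size is defined as for runs. We prove the following by induction on j, for all remaining schedules.

> Suppose that (n, S, c, r) satisfies ⌈heap H⌉ ∗ G(⊤, ε) ∗ cwp E₀ Φ ∗ cwp E₁ True ∗ ⋯ ∗ cwp Eₗ True, with H and all Eᵢ determined. Let c bound m. Let T ≥ S consist of complete continuations of at most j rounds, with size k and n > k + j. Then Σₜ (mp)(t)·loss(t) ≤ ε + β.

Perform the update of thread 0. If the first disjunct holds, the program has returned, T ⊆ S, and (†) applies. Otherwise thread 0 is surely not a value, so j ≥ 1. Fold its assertion back and inspect the scheduled thread in the same way.

If that thread is absent or a value, apply the induction hypothesis with j − 1. If it takes a pure step or forks, lower the index by one to remove ▷, and apply the induction hypothesis to the new pool.

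In the atomic case, cut the executions in T at the end of the body. This gives a run T₁ of the body, with size k₁ and probabilities p₁. For t₁ ∈ T₁, let g(t₁) ∈ [0,1] be the probability-weighted loss of its continuations in T. Apply the masked weakest precondition to T₁, framing the other threads. The result is a world of index n − k₁ that satisfies an 𝓜[ε] assertion and whose claim bounds mp₁.

In each branch considered by Lemma 7.5, the body has returned. Lower the index by one to remove ▷. The remaining size is at most k − k₁, and n − k₁ − 1 > (k − k₁) + (j − 1). So the induction hypothesis supplies the hypothesis of Lemma 7.5. That lemma gives Σ (mp₁)g ≤ ε + β, as required.

Applying the statement to the initial stage, with j and then n large enough, completes the proof. ∎

### 7.6 Completeness

*Proof of Theorem 5.2.* The "only if" direction follows from (plain) and Theorem 5.1.

Conversely, suppose that e never fails. For a reachable configuration ξ = (e′, h), let ν(ξ) be the law of o(result) from ξ. For a random map Π from locations to locations, write Πe′ for the renamed expression. We derive by Löb induction, for all reachable ξ and all Π,

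```
□ ( (∗ over ℓ ∈ dom h of  Πℓ ↦ Π(h ℓ))  −∗  wp (Πe′) (V. o(V) ∼ ν(ξ)) ).
```

If e′ is a value, use (val), (c-unit) and the invariance of o. Otherwise ξ can step. We use (bind) and the rule for that step, whose ▷ makes the induction hypothesis available.

No primitive compares locations, so pure steps commute with Π. Loads and stores use the owned cell. For an allocation at ℓ, rule (alloc) gives a random location L, and we continue with Π[ℓ ↦ L]. This does not affect the rest of the assertion, because all locations in ξ lie in dom h. In all these cases ν(ξ) = ν(ξ·0).

For `rand N`, we obtain U ∼ Unif(N). Move the heap and the induction hypothesis into the branches by (c-frame). In branch i, the induction hypothesis and (ext) give the postcondition o(V) ∼ ν(ξ·i). Rules (c-lift) and (mix) then give the law Unif(N) ≫= (i ↦ ν(ξ·i)), which is ν(ξ).

Instantiate the statement at (e, ∅), and enlarge ν(e, ∅) to μ by (c-weaken). ∎

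## 8 Related Work

**Distributional Separation Logics.** Separation as independence is due to PSL [7]. Lilac [13] introduced a conditioning modality, and most of our laws for conditioning adapt laws of Bluebell [5]. The closest work is Amaryllis [16]. From it we take per-outcome resources, random expressions and locations, and the rules (c-lift) and (c-upd). Amaryllis is mechanized and gives exact distributions for terminating programs. Larkspur replaces its probability spaces by upper-bound claims on finite stages, which is what permits Löb induction.

Ellora [6] already uses subdistributions and downward-closed assertions for first-order loops. Jereb and Simpson [10] prove a frame rule without side conditions for an imperative language. Recent categorical work gives a higher-order probabilistic separation logic [15] and a sheaf-based Hoare logic that expresses independence [8]. To our knowledge, neither treats higher-order store or impredicative invariants.

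**Lifting-Based Logics.** Error credits come from Eris [1]. Rule (reveal) is modelled on Elton's resolution of urns [14]. We also follow Elton in opening invariants around non-atomic code and in giving adversaries only resolved base values. Larkspur needs no delayed semantics, and it can branch on a secret without revealing it. Löb induction over closed configurations is also the basis of completeness results for Iris-based logics [9].

**Step-Indexing and Unknown Code.** The domain equation and the encoding of invariants follow Iris [11], and the logical relation follows the usual pattern [18]. Charging a complete execution against the step index goes back to Appel and McAllester [4] and Ahmed [2]. Our execution modality extends this from single executions to forests that carry probabilistic claims.

**Concurrency.** Coneris [12] and Polaris [17] are lifting-based concurrent logics. The logic pcOL [19] combines independence, conditioning and shared invariants for a first-order language with adaptive scheduling. Chen et al. [20] treat oblivious nondeterminism in a first-order language. Their distinction between private and leaked randomness parallels ours between conditioned and revealed values.

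## 9 Conclusion

Larkspur shows that independence and conditioning are compatible with step-indexing, higher-order ghost state and impredicative invariants. The resulting logic applies to ordinary higher-order programs that interact with unknown code.

There are limitations. The proofs are not mechanized. The logic treats discrete probability and partial correctness, so termination must be shown separately. Completeness is proved only for closed sequential programs. In concurrent code, (c-lift) is available only inside atomic expressions. Continuous distributions and a relational version remain open.

## Appendix A. Counterexamples to Stronger Rules

These arguments use only the proof rules. They therefore apply to every model of those rules.

**Conditioning cannot guarantee inhabited branches.** Suppose C[μ] x. P(x) entailed False whenever P(x) is False for some x ∈ supp μ. Consider

```
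if rand 1 = 0 then (rec f _ = f ()) () else ().
```

Löb induction proves the postcondition False in the first branch. Rule (c-lift) and the supposed rule then prove False for the whole program. Adequacy with 𝒦 = ∅, F = 1 and β = 0 would say that it never returns. It returns with probability 1/2.

**Rule (c-lift) cannot hold for wp[⊤].** Consider

```
let ℓ = ref 0 in let x = rand 1 in ℓ ← x; !ℓ = x.
```

Allocate the invariant ∃z ∈ {0,1}. L ↦ z. Conditionally on each value of X, the store preserves it. A masked (c-lift) would thus verify the store while retaining X ∼ Unif(1). The load then returns a constant, so the result has law Ber(1/2). The program always returns true.

**Adequacy cannot hold for schedulers that inspect the state.** Consider

```
let ℓ = ref 0 in let x = rand 1 in fork (ℓ ← 1); !ℓ = x.
```

With the same invariant, the rules of Section 5 prove that the result has law Ber(1/2). A scheduler that sees x can run the forked store before the load exactly when x = 1. Under that scheduler, the program always returns true.
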